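\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\spread}{spread}
\DeclareMathOperator{\dist}{dist}

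\title{One Supermartingale Separates Heavy-tailed\\ from Adversarial Contamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherapanamjeri and Lee proved that adversarially robust estimators automatically
succeed with high probability, whereas a black-box reduction in the opposite
direction must itself produce a pointset that is almost entirely stable. The
difficult part of their work is to show that a particular mean estimator, designed
to be sensitive to adversarial outliers, has sub-Gaussian error on heavy-tailed
data. Their analysis combines three empirical process bounds with the rounding of
a semidefinite program.

We give short, self-contained proofs of these results, for the same estimator and
with the same rates. The new ingredient is a rule that reads the sample once and
keeps or discards each point. A single supermartingale, given by a Gaussian
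integral, controls the number of discarded points together with the mean and the
second moment matrix of the remaining ones. The sub-Gaussian guarantee then follows
from Markov's inequality, with no symmetrization, contraction, concentration of
suprema, duality or rounding.
\end{abstract}

\section{Introduction}

A dataset may contain outliers because someone has tampered with it, or because the
distribution that generated it has heavy tails. The two explanations lead to
different statistical models, and yet the same estimators often turn out to be
optimal in both.

\paragraph{Adversarial contamination.}
In this model, which descends from the work of Huber \cite{Hub64}, an adversary sees
$n$ i.i.d.\ points and replaces at most $\eps n$ of them. We call the result an
\emph{$\eps$-corruption} of the sample. For a distribution with mean $\mu$ and
covariance $\Sigma$, an \emph{optimal adversarially robust mean estimator} has error
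$O(\sqrt{\Tr(\Sigma)/n}+\sqrt{\eps\|\Sigma\|})$ with probability at least $9/10$.

\paragraph{Heavy tails.}
Here the sample is untouched, but only its covariance is assumed to exist, and the
failure probability $\delta$ may be very small. An \emph{optimal heavy-tailed mean
estimator} achieves, with probability at least $1-\delta$, the sub-Gaussian rate
\begin{equation}\label{eq:rate}
  \|\widehat\mu-\mu\|\le
  C\left(\sqrt{\frac{\Tr(\Sigma)}{n}}+\sqrt{\frac{\|\Sigma\|\log(1/\delta)}{n}}\right)
\end{equation}
for every $\delta\in[e^{-cn},1/2]$, where $C,c>0$ are absolute constants. The first
such estimator is due to Lugosi and Mendelson \cite{LM19}.

\paragraph{Earlier work on the connection.}
Diakonikolas, Kane and Pensia \cite{DKP20} and Hopkins, Li and Zhang \cite{HLZ20}
linked the two models through \emph{stability}: the existence of a large subset with
an accurate mean and a small second moment matrix. Without median-of-means
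preprocessing, their bounds lose a logarithmic factor. Cherapanamjeri and Lee
\cite{CL24} removed this factor and used the improvement to separate the models.
Following \cite{LM21}, they bound truncated means, truncated second moments and tail
counts uniformly over directions. Each bound uses symmetrization, contraction and
Bousquet's inequality, and a rounding argument then produces one subset that works
for all directions. Recently, Oliveira, Rico and Thompson \cite{ORT26} obtained
optimal stability bounds without randomized rounding. Their results also cover
higher moments, which we do not consider, and they too rest on the concentration of
counting and truncation processes. This suggests the question:
\begin{quote}
\emph{Can the stable subset be constructed directly, without first controlling the
sample in every direction?}
\end{quote}
We show that it can, and that the construction also supplies the tail decay on which
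the separation depends.

\subsection{Our Contributions}

We reprove both main theorems of \cite{CL24}. The statements and the estimator are
theirs. Our contribution is the proof of the second theorem, and in particular
Lemma~\ref{lem:filter}.

\subsubsection{Robustness implies high confidence.}

\begin{definition}\label{def:robust}
Let $\cD$ be a distribution and $G$ a set of acceptable answers. A deterministic
estimator $\cA$ is \emph{$\eps$-robust} if, with probability at least $9/10$ over
$X\sim\cD^{\otimes n}$, it returns an element of $G$ on every $\eps$-corruption of $X$.
\end{definition}

\begin{theorem}\label{thm:forward}
Let $\cA$ be $\eps$-robust and let $0\le\eps'<\eps$. With probability at least
$1-\frac{10}{9}e^{-(\eps-\eps')^2n}$, it returns an element of $G$ on every
$\eps'$-corruption of $X$.
\end{theorem}

The case $\eps'=0$ is the heavy-tailed guarantee. In \cite{CL24} the theorem is
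deduced, with $2$ in place of $10/9$, from a cited isoperimetric inequality. We
include a direct proof by a classical induction, for which we claim no novelty.

\subsubsection{A converse reduction must remove the outliers itself.}

\begin{definition}
A \emph{black-box reduction} from adversarially robust to heavy-tailed mean
estimation is a map $\cR$ from datasets to pointsets such that $\cA\circ\cR$ is an
optimal adversarially robust mean estimator whenever $\cA$ is an optimal
heavy-tailed one.
\end{definition}

\begin{theorem}\label{thm:separation}
Fix $\rho\in(0,1/12]$ and $\nu\in(0,1]$. Let $\cR$ be a black-box reduction for
$\eps=0.1$ that turns $n$ points into $z_1,\dots,z_m$ and calls the heavy-tailed
estimator with $\delta=e^{-\rho m}\le1/2$. Against any adversary, with probability
at least $4/5$, there is $\cI\subseteq[m]$ with $|\cI|\ge(1-\nu)m$ such that
\[
 \Big\|\frac1{|\cI|}\sum_{i\in\cI}z_i-\mu\Big\|^2+
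 \Big\|\frac1{|\cI|}\sum_{i\in\cI}(z_i-\mu)(z_i-\mu)^\top\Big\|
 \le K\left(\frac{\Tr(\Sigma)}{n}+\|\Sigma\|\right).
\]
The constant $K$ depends only on $\rho$, $\nu$ and the constants in the guarantee
of $\cR$.
\end{theorem}

The version in the introduction of \cite{CL24} is the case $\nu=0.01$. As in that
paper, the theorem follows from two facts about one estimator: it attains
\eqref{eq:rate} (Theorem~\ref{thm:subg}), and it is accurate only on inputs with very
large stable subsets (Theorem~\ref{thm:converse}). We prove both for all values of
$\delta$ considered there, and not only for $\log(1/\delta)$ proportional to the
sample size.

Our construction maintains the sum $S$ of the points kept so far and a positive
definite budget $B$. At every step the budget grows by a multiple of $\Sigma$, and
keeping a point $X$ costs $XX^\top$. We measure the state by the integral of
$\exp(\inp\theta S-\theta^\top B\theta/2)$ over $\theta$, which is large if the sum
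is large or the budget is nearly exhausted. Each increase of the budget lowers this
integral enough to pay, in expectation, for the next point, whether it is kept or
discarded.

The pieces of this argument have well-known sources. Gaussian integrals of this form
are the method of mixtures for self-normalized processes \cite{dlPLS09,APS11}. The
growing budget is a moving barrier in the sense of Batson, Spielman and Srivastava
\cite{BSS12}, which Srivastava and Vershynin \cite{SV13} applied to random samples.
Bounding a one-step multiplier by a quadratic is in the spirit of Catoni
\cite{Cat12} and Catoni and Giulini \cite{CG17}. We have not seen them combined into
a filter that yields a stable subset.

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean and spectral norms and $C$ for an absolute
constant that may change between occurrences. Events are assumed measurable. For
points $x_1,\dots,x_n$ and a probability vector $w$, let $\mean(w)$ and $\Cov(w)$ be
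the weighted mean and covariance. We use repeatedly that
$\Cov(w)\preceq\sum_iw_i(x_i-x)(x_i-x)^\top$ for every $x$. Let $\cW_\eps$ be the set
of probability vectors with entries at most $1/((1-\eps)n)$. A set $\cI\subseteq[n]$
is identified with the uniform distribution on it, so $\cI\in\cW_\eps$ when
$n-|\cI|\le\eps n$.

\paragraph{Organization.}
Section~\ref{sec:forward} proves Theorem~\ref{thm:forward}.
Section~\ref{sec:estimator} analyzes the estimator and proves
Theorem~\ref{thm:separation}. Appendix~\ref{app} proves the one standard fact from
robust statistics that we need.

\section{From robustness to high confidence}\label{sec:forward}

Let $\dist$ denote Hamming distance. The following is an inequality of Talagrand
\cite[Section 2.1]{Tal95}, written for two functions in the manner of Maurey
\cite{Mau91}. Expectations are under $\cD^{\otimes n}$.

\begin{lemma}\label{lem:two}
Let $\lambda\ge0$, and let $f,g\ge0$ be bounded functions with
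$f(x)g(y)\le e^{2\lambda\dist(x,y)}$ for all $x,y$. Then
$\E f\cdot\E g\le(\cosh\lambda)^{2n}$.
\end{lemma}

\begin{proof}
For $n=1$ we have $fg\le1$ and $\sup f\cdot\sup g\le e^{2\lambda}$. We may assume
that neither function vanishes identically and, after replacing $(f,g)$ by
$(bf,g/b)$, that $f,g\le e^\lambda$. Expanding $(e^\lambda-f)(e^\lambda-g)\ge0$ gives
$f+g\le2\cosh\lambda$, and the AM--GM inequality gives the claim.

For $n>1$, let $F$ and $H$ be the averages of $f$ and $g$ over the first $n-1$
coordinates. By induction,
$F(x_n)H(y_n)\le(\cosh\lambda)^{2n-2}e^{2\lambda\mathbf 1\{x_n\ne y_n\}}$.
Now apply the case $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Let $U$ consist of the samples on all of whose $\eps$-corruptions $\cA$ succeeds, and
$T$ of those that have an $\eps'$-corruption on which it fails. By the triangle
inequality, $\dist(U,T)\ge\alpha n$ with $\alpha=\eps-\eps'$. Apply
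Lemma~\ref{lem:two} with $\lambda=\alpha$, $f=e^{2\alpha^2n}\mathbf 1_U$ and
$g=\mathbf 1_T$. Since $\cosh\alpha\le e^{\alpha^2/2}$, we obtain
$\Prob(U)\Prob(T)\le e^{-\alpha^2n}$, and $\Prob(U)\ge9/10$.
\end{proof}

\section{The Separating Estimator}\label{sec:estimator}

Algorithm~\ref{alg} is the estimator of \cite{CL24}. It computes a stability-based
estimate and then moves it by an amount that depends on how spread out the data are.
Put
\[
 k=\log(4/\delta),\qquad \eps=k/n,\qquad
 \omega_i=\exp\Big(-\frac{ak}{\min(i,n-i)}\Big)\quad(i<n),\qquad\omega_n=0.
\]
The algorithm is defined when $\eps<1$. In \cite{CL24}, $a$ is a sufficiently large
absolute constant; any fixed $a\ge4$ works here. For a center $x$ and a unit vector
$u$, sort the numbers $\inp{x_i-x}{u}$ as $y_1\le\dots\le y_n$ and set
\[
 \spread(x,u)^2=\frac{\sum_i\omega_iy_i^2}{\sum_i\omega_i}.
\]

\begin{algorithm}[ht]
\caption{Perturbed stability-based estimator \cite{CL24}}\label{alg}
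\begin{algorithmic}[1]
\State \textbf{Input:} points $x_1,\dots,x_n\in\R^d$, failure probability $\delta$,
 sign $s\in\{+1,-1\}$
\State Choose $w^*\in\cW_\eps$ minimizing $\|\Cov(w)\|$, and set
 $\widetilde\mu\gets\mean(w^*)$
\State Choose a unit vector $v$ maximizing $\spread(\widetilde\mu,v)$, and let
 $\sigma$ be the maximum value
\State Replace $v$ by $-v$ if its first nonzero coordinate is negative
\State \textbf{Return:} $\widehat\mu_s=\widetilde\mu+s\sqrt\eps\,\sigma v$
\end{algorithmic}
\end{algorithm}

Ties are broken in any way that does not depend on $s$. In \cite{CL24}, line 2 is
written as a joint minimization over the weights and the center, and the analysis
takes the center to be the weighted mean, as we do.

\subsection{Sub-Gaussian rates for Algorithm~\ref{alg}}

\begin{theorem}\label{thm:subg}
Let $X_1,\dots,X_n$ be i.i.d.\ with mean $\mu$ and covariance $\Sigma$, and let
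$\delta\in[e^{-n/12},1/2]$. With probability at least $1-\delta$, both
$\widehat\mu_+$ and $\widehat\mu_-$ satisfy \eqref{eq:rate}.
\end{theorem}

By translation we assume $\mu=0$, and we exclude the trivial case $\Sigma=0$. The
range of $\delta$ gives $1<k\le3\log(1/\delta)\le n/4$. Define
\[
 \gamma^2=\|\Sigma\|+\Tr(\Sigma)/k,
\]
so that our goal is an error of $C\sqrt\eps\,\gamma$. The next lemma is the heart of
the proof. Its filter uses $\mu$ and $\Sigma$, which is harmless because it appears
only in the analysis.

\begin{lemma}\label{lem:filter}
For every $L\ge2$ there is a set $\cI\subseteq[n]$, determined by the sample, such that
\[
 \Big\|\sum_{i\in\cI}X_iX_i^\top\Big\|\le8Ln\gamma^2\ \text{ always,}
 \qquad\text{and}\qquad
 \E\left[L^{n-|\cI|}\exp\left(\frac{\|\sum_{i\in\cI}X_i\|^2}{16Ln\gamma^2}\right)\right]
 \le e^{k/2}.
\]
\end{lemma}

\begin{proof}
For $B\succ0$ and $S\in\R^d$, define
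\[
 \Phi(B,S)=(2\pi)^{-d/2}\int_{\R^d}e^{\inp\theta S-\theta^\top B\theta/2}\,d\theta
 =(\det B)^{-1/2}\,e^{S^\top B^{-1}S/2}.
\]

\emph{The filter.} Start from $S_0=0$ and $B_0=\lambda\,\Id$, where
$\lambda=8Ln\Tr(\Sigma)/k$. At step $t$, put $B=B_{t-1}+8L\Sigma$, $S=S_{t-1}$ and
$X=X_t$. Let $\E_\theta$ denote expectation over
$\theta\sim\mathcal N(B^{-1}S,B^{-1})$, whose density is proportional to the
integrand above. For fixed $X$, the variable $Y=\inp\theta X$ is Gaussian, with mean,
variance and second moment
\[
 r=X^\top B^{-1}S,\qquad q=X^\top B^{-1}X,\qquad h=r^2+q .
\]
If $h\le1/4$, keep $X$ and set $(B_t,S_t)=(B-XX^\top,S+X)$. Since $q<1$, we still
have $B_t\succ0$. Otherwise, discard $X$ and set $(B_t,S_t)=(B,S)$. Let $N_t$ count
the points discarded in the first $t$ steps. We claim that
$L^{N_t}\Phi(B_t,S_t)$ is a supermartingale.

\emph{One step.} We first show that, for every value of $X$,
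\begin{equation}\label{eq:step}
 R:=L^{N_t-N_{t-1}}\,\frac{\Phi(B_t,S_t)}{\Phi(B,S)}\le1+r+4Lh .
\end{equation}
If $X$ is discarded, then $h>1/4$ and $|r|\le\sqrt h\le2h$. The right side is
therefore at least $1+(4L-2)/4\ge L=R$. If $X$ is kept, then
$R=\E_\theta e^{Y+Y^2/2}$, and completing the square gives
\[
 \log R=-\tfrac12\log(1-q)+r+\frac{2rq+h}{2(1-q)}
 \le\tfrac23h+r+\tfrac43h=r+2h,
\]
where we used $q\le h\le1/4$ and $|r|\le1/2$. Moreover $|r+2h|\le2\sqrt h\le1$. As
$e^y\le1+y+y^2$ on $[-1,1]$, we get $R\le1+r+6h$, which proves \eqref{eq:step}.

Now average over $X$, conditionally on the past. The average of $r$ is $0$ and that
of $h$ is $\E_\theta[\theta^\top\Sigma\theta]$. Hence
\[
 \E_X R\le1+4L\,\E_\theta[\theta^\top\Sigma\theta]
 \le\E_\theta\,e^{4L\theta^\top\Sigma\theta}
 =\frac{\Phi(B_{t-1},S_{t-1})}{\Phi(B,S)},
\]
which is the supermartingale property.

\emph{The final state.} Let $\cI$ index the kept points. Then
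$S_n=\sum_{i\in\cI}X_i$ and
\[
 0\prec B_n=\overline B-\sum_{i\in\cI}X_iX_i^\top,
 \qquad\text{where }\ \overline B=\lambda\,\Id+8Ln\Sigma .
\]
Since $\|\overline B\|=8Ln\gamma^2$, the first assertion follows. Also
$\det B_n\le\det\overline B\le\lambda^d\exp(8Ln\Tr(\Sigma)/\lambda)=\lambda^de^k$, so
\[
 \frac{\Phi(B_n,S_n)}{\Phi(B_0,S_0)}\ge
 e^{-k/2}\exp\left(\frac{\|S_n\|^2}{16Ln\gamma^2}\right).
\]
Multiplying by $L^{N_n}$ and taking expectations gives the second assertion.
\end{proof}

A larger $L$ means fewer discarded points and a larger second moment. This tradeoff
is the tail decay we need.

\begin{corollary}\label{cor:scales}
With probability at least $1-e^{-k}$, there are sets $\cI_\ell\subseteq[n]$, for
$\ell=1,\dots,\lceil k\rceil$, with
\[
 n-|\cI_\ell|<\frac k\ell,\qquad
 \Big\|\sum_{i\in\cI_\ell}X_iX_i^\top\Big\|\le8e^{3\ell}n\gamma^2,\qquad
 \Big\|\sum_{i\in\cI_1}X_i\Big\|^2\le48e^3kn\gamma^2 .
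\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:filter} with $L=e^{3\ell}$. By Markov's inequality, the product
inside the expectation is less than $e^{3k}$ except with probability $e^{-2k}$. Both
of its factors are at least $1$, so each is then less than $e^{3k}$. Take a union
bound over the $\lceil k\rceil\le e^k$ values of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subg}]
We work on the event of Corollary~\ref{cor:scales}, which has probability at least
$1-\delta/4$. Since $\cI_1\in\cW_\eps$ and $|\cI_1|\ge3n/4$, we have
\[
 \|\Cov(w^*)\|\le\|\Cov(\cI_1)\|\le C\gamma^2
 \qquad\text{and}\qquad\|\mean(\cI_1)\|\le C\sqrt\eps\,\gamma .
\]
Lemma~\ref{lem:overlap} then gives $\|\widetilde\mu\|\le C\sqrt\eps\,\gamma$.

It remains to show that $\sigma\le C\gamma$. Fix a unit vector $u$ and sort the
numbers $\inp{X_i}u$ as $y_1\le\dots\le y_n$. If $\cI$ omits $N$ indices, then
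\begin{equation}\label{eq:trim}
 \sum_{N<i\le n-N}y_i^2\le\sum_{i\in\cI}\inp{X_i}u^2 .
\end{equation}
Indeed, among all ways to omit $N$ values, omitting the largest minimizes the sum of
the squared positive parts, and omitting the smallest does the same for the negative
parts.

Assign each rank $i<n$ to the level $\ell=\lceil k/\min(i,n-i)\rceil\le\lceil k\rceil$.
A rank at level $\ell$ satisfies $\omega_i\le e^{-4(\ell-1)}$ and
$\min(i,n-i)\ge k/\ell>n-|\cI_\ell|$. Applying \eqref{eq:trim} to $\cI_\ell$ at each
level,
\[
 \sum_i\omega_iy_i^2\le\sum_{\ell\ge1}e^{-4(\ell-1)}\cdot8e^{3\ell}n\gamma^2
 \le Cn\gamma^2 .
\]
The interval $[n/4,3n/4]$ contains at least $n/4$ ranks, each with
$\omega_i\ge e^{-a}$. Thus $\spread(0,u)\le C\gamma$. Changing the center does not
change the order of the projections, so the triangle inequality gives
$\spread(\widetilde\mu,u)\le\spread(0,u)+\|\widetilde\mu\|\le C\gamma$. We conclude
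that $\|\widehat\mu_\pm\|\le\|\widetilde\mu\|+\sqrt\eps\,\sigma\le C\sqrt\eps\,\gamma$.
\end{proof}

\subsection{On which inputs is Algorithm~\ref{alg} accurate?}

This subsection is deterministic. Its main statement is that of
\cite[Section 3.2]{CL24}.\footnote{The size of $\cI$ is printed there as
$1-c\eta n$. We state the bound $(1-c\rho)n$, which is the one their argument
provides.}

\begin{theorem}\label{thm:converse}
For every $c\in(0,1]$ there is a constant $C_c$ with the following property. Run
Algorithm~\ref{alg} on $z_1,\dots,z_n$ with $\delta=e^{-\rho n}$, where
$\rho\in(0,1/2]$. If both $\widehat\mu_+$ and $\widehat\mu_-$ lie within $\eta$ of a
point $z$, then there is $\cI\subseteq[n]$ with
\[
 |\cI|\ge(1-c\rho)n,\qquad\|\Cov(\cI)\|\le C_c\,\eta^2/\rho,\qquad
 \|\mean(\cI)-z\|\le C_c\,\eta .
\]
\end{theorem}

The spread looks at one direction at a time, so here we do need to pass to a single
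subset. We use Gaussian rounding, as do \cite{DL22,CL24}. Charging a price for each
deleted point, instead of constraining their number, removes the case analysis of
\cite{CL24}.

\begin{lemma}\label{lem:round}
Let $p\ge0$ be an integer and $V>0$. Suppose that for each unit vector $u$, deleting
at most $p$ terms from $\sum_i\inp{x_i}u^2$ leaves a sum of at most $V$. Then some
$\cI$ with $n-|\cI|\le16p$ satisfies $\|\sum_{i\in\cI}x_ix_i^\top\|\le16V$.
\end{lemma}

\begin{proof}
For $p=0$ take $\cI=[n]$. Otherwise let $\tau=V/p$. By hypothesis, every $g\in\R^d$
satisfies $\sum_i\min(\inp{x_i}g^2,\tau)\le V+V\|g\|^2$. Take $g\sim\mathcal N(0,M)$
with $M\succeq0$ and $\Tr(M)=1$. Then $\E\|g\|^2=1$, and
$\inp{x_i}g^2\ge x_i^\top Mx_i$ with probability at least $1/4$. Taking expectations
yields $\sum_i\min(x_i^\top Mx_i,\tau)\le8V$.

The function $\sum_i\big(w_i\,x_i^\top Mx_i+\tau(1-w_i)\big)$ is affine in each of
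$w$ and $M$, and both range over compact convex sets. Von Neumann's minimax theorem
therefore gives
\[
 \min_{w\in[0,1]^n}\Big\{\Big\|\sum_iw_ix_ix_i^\top\Big\|+\tau\sum_i(1-w_i)\Big\}
 =\max_M\sum_i\min(x_i^\top Mx_i,\tau)\le8V .
\]
For a minimizer $w$, the set $\cI=\{i:w_i\ge1/2\}$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
There are finitely many subsets, so it suffices to treat $\eta>0$. The two outputs
have midpoint $\widetilde\mu$ and are $2\sqrt\eps\,\sigma$ apart. Hence
$\|\widetilde\mu-z\|\le\eta$ and $\sigma^2\le\eta^2/\eps$.

Let $j=1+\lfloor c\rho n/32\rfloor$. Since $k=\rho n+\log4$, we have $k/j\le34/c$.
Since $\eps<1$ forces $n\ge2$, we also have $j\le n/2$. Consequently
$\omega_i\ge e^{-34a/c}$ for $j\le i\le\lceil n/2\rceil$, while $\sum_i\omega_i\le n$.
Fix a unit vector $u$ and sort the numbers $\inp{z_i-\widetilde\mu}u$ as
$y_1\le\dots\le y_n$. The bound $\spread(\widetilde\mu,u)\le\sigma$ controls the
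ranks from $j$ to $\lceil n/2\rceil$, and the same bound for $-u$ controls the ranks
from $\lfloor n/2\rfloor+1$ to $n+1-j$. Together they give
\[
 \sum_{i=j}^{n+1-j}y_i^2\le2e^{34a/c}\,n\eta^2/\eps .
\]
Apply Lemma~\ref{lem:round} to the points $z_i-\widetilde\mu$ with $p=2(j-1)$. We
obtain $\cI$ with $n-|\cI|\le c\rho n\le n/2$ and
\begin{equation}\label{eq:second}
 \Big\|\frac1{|\cI|}\sum_{i\in\cI}(z_i-\widetilde\mu)(z_i-\widetilde\mu)^\top\Big\|
 \le\frac{D\eta^2}{\eps},\qquad D=64e^{34a/c}.
\end{equation}
As $\eps\ge\rho$, this proves the covariance bound and shows that $\cI\in\cW_\eps$.
In particular, $\|\Cov(w^*)\|\le\|\Cov(\cI)\|\le D\eta^2/\eps$. It follows that
$\|\mean(\cI)-\widetilde\mu\|\le4\sqrt D\,\eta$, by Lemma~\ref{lem:overlap} if
$\eps\le1/4$, and by \eqref{eq:second} and Jensen's inequality otherwise. Finally,
recall that $\|\widetilde\mu-z\|\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
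By Theorem~\ref{thm:subg}, both signs in Algorithm~\ref{alg} give optimal
heavy-tailed estimators. Composed with $\cR$, each has error at most
$\eta=O(\sqrt{\Tr(\Sigma)/n}+\sqrt{\|\Sigma\|})$ with probability at least $9/10$. So
with probability at least $4/5$, both outputs on $z_1,\dots,z_m$ lie within $\eta$ of
$\mu$. Apply Theorem~\ref{thm:converse} with $z=\mu$ and $c=\nu$. The second moment
matrix of $\cI$ about $\mu$ has norm at most
$\|\Cov(\cI)\|+\|\mean(\cI)-\mu\|^2$, which completes the proof.
\end{proof}

\begin{remark}
Lemma~\ref{lem:round} is needed only because we kept the estimator of \cite{CL24}.
For Theorem~\ref{thm:separation} alone, one may fix $v$ arbitrarily and use
\[
 \sigma^2=\max_{1\le\ell\le\lceil k\rceil}e^{-3\ell}V_\ell,\qquad
 V_\ell=\min\{\|\Cov(\cI)\|:n-|\cI|<k/\ell\}.
\]
Corollary~\ref{cor:scales} gives $\sigma\le C\gamma$ at once. Conversely, if both
outputs are within $\eta$ of $\mu$, then $V_\ell\le e^{3\ell}\eta^2/\eps$. For
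$\ell=\min(\lceil k\rceil,\lceil1/\nu\rceil)$ the minimizing set omits at most $\nu k$
points, and Lemma~\ref{lem:overlap} places its mean within $4e^{3\ell/2}\eta$ of
$\widetilde\mu$. Thus Lemmas~\ref{lem:filter} and~\ref{lem:overlap} already imply the
separation.
\end{remark}

\begin{thebibliography}{dlPLS09}

\bibitem[APS11]{APS11}
Y.~Abbasi-Yadkori, D.~P\'al, and Cs.~Szepesv\'ari.
Improved algorithms for linear stochastic bandits. In \emph{NeurIPS}, 2011.

\bibitem[BSS12]{BSS12}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41(6), 2012.

\bibitem[Cat12]{Cat12}
O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48(4), 2012.

\bibitem[CG17]{CG17}
O.~Catoni and I.~Giulini. Dimension-free PAC-Bayesian bounds for the estimation of
the mean of a random vector. NIPS Workshop on PAC-Bayesian Trends and Insights, 2017.

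\bibitem[CL24]{CL24}
Y.~Cherapanamjeri and D.~Lee. Heavy-tailed contamination is easier than adversarial
contamination. arXiv:2411.15306, 2024.

\bibitem[DKP20]{DKP20}
I.~Diakonikolas, D.~M. Kane, and A.~Pensia. Outlier robust mean estimation with
subgaussian rates via stability. In \emph{NeurIPS}, 2020.

\bibitem[DL22]{DL22}
J.~Depersin and G.~Lecu\'e. Robust sub-Gaussian estimation of a mean vector in nearly
linear time. \emph{Ann. Statist.}, 50(1), 2022.

\bibitem[dlPLS09]{dlPLS09}
V.~H. de~la Pe\~na, T.~L. Lai, and Q.-M. Shao. \emph{Self-Normalized Processes: Limit
Theory and Statistical Applications}. Springer, 2009.

\bibitem[HLZ20]{HLZ20}
S.~B. Hopkins, J.~Li, and F.~Zhang. Robust and heavy-tailed mean estimation made
simple, via regret minimization. In \emph{NeurIPS}, 2020.

\bibitem[Hub64]{Hub64}
P.~J. Huber. Robust estimation of a location parameter.
\emph{Ann. Math. Statist.}, 35, 1964.

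\bibitem[LM19]{LM19}
G.~Lugosi and S.~Mendelson. Sub-Gaussian estimators of the mean of a random vector.
\emph{Ann. Statist.}, 47(2), 2019.

\bibitem[LM21]{LM21}
G.~Lugosi and S.~Mendelson. Robust multivariate mean estimation: the optimality of
trimmed mean. \emph{Ann. Statist.}, 49(1), 2021.

\bibitem[Mau91]{Mau91}
B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.}, 1(2), 1991.

\bibitem[ORT26]{ORT26}
R.~I. Oliveira, Z.~F. Rico, and P.~Thompson. The optimization landscape of robust
high-dimensional mean estimation: stability, moment adaptation, and mirror descent
reweighting. arXiv:2611.14966, 2026.

\bibitem[SCV18]{SCV18}
J.~Steinhardt, M.~Charikar, and G.~Valiant. Resilience: a criterion for learning in
the presence of arbitrary outliers. In \emph{ITCS}, 2018.

\bibitem[SV13]{SV13}
N.~Srivastava and R.~Vershynin. Covariance estimation for distributions with
$2+\eps$ moments. \emph{Ann. Probab.}, 41(5), 2013.

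\bibitem[Tal95]{Tal95}
M.~Talagrand. Concentration of measure and isoperimetric inequalities in product
spaces. \emph{Publ. Math. IH\'ES}, 81, 1995.

\end{thebibliography}

\appendix

\section{An Auxiliary Result}\label{app}

Two weightings that nearly coincide and have small covariance have close means. This
is standard \cite{SCV18,CL24}, and we include the proof.

\begin{lemma}\label{lem:overlap}
Let $\eps\le1/4$, and let $w,w'\in\cW_\eps$ satisfy $\|\Cov(w)\|,\|\Cov(w')\|\le V$.
Then $\|\mean(w)-\mean(w')\|\le4\sqrt{\eps V}$.
\end{lemma}

\begin{proof}
Put $b_i=\min(w_i,w_i')$ and $\beta=1-\sum_ib_i$. Then
$\beta=\sum_i\max(w_i,w_i')-1\le\eps/(1-\eps)$, so $\beta\le4\eps/3\le1/3$. For a
unit vector $u$, the Cauchy--Schwarz inequality gives
\[
 \Big|\sum_ib_i\inp{x_i-\mean(w)}u\Big|
 =\Big|\sum_i(w_i-b_i)\inp{x_i-\mean(w)}u\Big|\le\sqrt{\beta V},
\]
and the same holds with $w'$ in place of $w$. Subtracting the two sums on the left,
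we find $(1-\beta)\|\mean(w)-\mean(w')\|\le2\sqrt{\beta V}$, which implies the claim.
\end{proof}

\end{document}
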